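\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers,square]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}{\mathbf 1}
\title{Frieze's $\zeta(3)$ under Haar conjugation by column replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{myheadings}
\markright{Column replacement for Haar minimum spanning trees}
\begin{abstract}
Let $H$ be a Haar unitary conjugate of a real diagonal $d\times d$
matrix whose standardized spectrum is bounded. Give the complete graph
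the edge weights $\exp(-s|H_{ij}|^2/\E|H_{12}|^2)$. Vecer proved that
the normalized expected weight of the minimum spanning tree tends to
the Avram--Bertsimas constant, which is Frieze's $\zeta(3)$ when $s=1$.
His error is $d^{-1/40}$ up to logarithms, uniformly over bounded $s>0$.
We give a short proof of this theorem and improve the exponent to $1/2$.
The Haar columns are exposed in order, and the large entries contributed
by each column are exchanged for independent edges. A single estimate
for this exchange controls both the component counts and the
connectivity of the graph of large entries. It also yields a law of
large numbers and connectivity at mean degree $(1+\varepsilon)\log d$,
which answers two questions of Vecer.
\end{abstract}

\par\smallskip
\noindent\textbf{MSC2020 subject classifications.} Primary 60C05; secondary 05C80, 60B20.

\section{Introduction and main results}
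We give a short proof that Haar conjugation preserves the minimum
spanning tree (MST) constants of the independent model. The idea is to
compare the whole graph of large matrix entries with an
Erd\H{o}s--R\'enyi graph, one vertex at a time, and to look at
components only after the edges have been made independent.

For independent uniform weights on the complete graph, the limit
$\zeta(3)$ of the expected MST weight is due to \citet{Frieze}.
\citet{AvramBertsimas} gave the corresponding constants for powers of
these weights. Motivated by a problem of \citet{CM} in quantum control,
\citet[Theorem~1]{Vecer} showed that the constants are the same when the
weights come from a Haar-conjugated matrix. His proof, the only earlier
one that we know, estimates with small relative error the probability
that a given tree on at most $d^{1/40}$ vertices is a component. This
takes operator-norm bounds obtained from nets, one Gaussian
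representation for the edges inside the component, and another for the
edges leaving it. Small thresholds and connectivity each need a further
argument.

This note contains three results.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \textbf{A short proof with a better rate.}
We prove Vecer's theorem under the same hypothesis, with $d^{-1/40}$
replaced by $d^{-1/2}(\log d)^8$ (Theorem~\ref{thm:power}).
All of the dependence between edges is handled by one replacement
estimate (Lemma~\ref{lem:replace}).
\item \textbf{Comparison of Lipschitz graph statistics.}
The argument applies to every statistic that changes by at most one
when an edge is added or deleted (Theorem~\ref{thm:comparison}).
\item \textbf{Laws of large numbers and connectivity.}
We answer two questions from \citet[Section~9]{Vecer} and recover his
limit theorems for reciprocal weights
(Corollaries~\ref{cor:lln} and~\ref{cor:threshold}).
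\end{enumerate}

\subsection{The two models and the main theorem}
Let $d\ge2$, let $\Lambda=\diag(\lambda_1,\ldots,\lambda_d)$ be a
deterministic real matrix, and let $U$ be a Haar unitary matrix with
columns $u_1,\ldots,u_d$. Put
\[
 H=U^*\Lambda U,\qquad
 \bar\lambda=\frac1d\sum_k\lambda_k,\qquad
 v_d=\frac1d\sum_k(\lambda_k-\bar\lambda)^2,\qquad
 \sigma^2=\frac{dv_d}{d^2-1}.
\]
The spectrum may change with $d$. We assume, for a fixed $K$, that
\begin{equation}\label{eq:bounded}
 v_d>0,\qquad \max_k|\lambda_k-\bar\lambda|\le K\sqrt{v_d}.
\end{equation}
For an edge $e=\{i,j\}$ of the complete graph on
$[d]=\{1,\ldots,d\}$, set $Q_e=\exp(-|H_{ij}|^2/\sigma^2)$.
Let $\mathcal T_d$ be an MST for these weights. It is also an MST for
any increasing function of them. The quantity of interest is
\[
 \mathcal C_d(s)=d^{s-1}\E\sum_{e\in\mathcal T_d}Q_e^s,\qquad s>0.
\]
In the \emph{iid model} the $H_{ij}$, $i<j$, are instead independent
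circular complex Gaussians $\CN(0,\sigma^2)$, which makes the $Q_e$
independent and uniform on $(0,1)$. The Avram--Bertsimas constant is
\begin{equation}\label{eq:AB}
 \mathcal C(s)=s\int_0^\infty c(t)t^{s-1}\,dt,
 \qquad
 c(t)=\sum_{k\ge1}\frac{k^{k-2}}{k!}t^{k-1}e^{-kt}.
\end{equation}
Termwise integration gives $\mathcal C(1)=\sum_kk^{-3}=\zeta(3)$.
We write $L=\log d$. The letter $C$ stands for constants that may vary
from line to line and depend only on their subscripts.

\begin{theorem}[Expected MST weights]\label{thm:power}
Assume \eqref{eq:bounded} and let $S>0$. For all $d\ge2$ and $0<s\le S$,
\begin{equation}\label{eq:main}
 |\mathcal C_d(s)-\mathcal C(s)|\le C_{K,S}\,d^{-1/2}(\log d)^{8+2s}.
\end{equation}
In particular, $\mathcal C_d(1)=\zeta(3)+O_K(d^{-1/2}(\log d)^{10})$.
The same bounds are valid in the iid model.
\end{theorem}

Since $d^{-1/2}L^8\le Cd^{-1/40}$, this contains the bound
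$C_{K,S}d^{-1/40}(\log d)^{2s}$ of \citet[Theorem~1]{Vecer}.

\paragraph*{Proof outline}
The MST weight is an integral of component counts over a threshold $t$.
For $t\le L^2$, Theorem~\ref{thm:comparison} passes to independent
edges, which are treated in Lemma~\ref{lem:ER}. For $t>L^2$ the graph is
connected with overwhelming probability, by
Lemma~\ref{lem:connectivity}. Section~\ref{sec:mst} combines the two
ranges.

\subsection{Comparison with the Erd\H{o}s--R\'enyi graph}
For $0<t<d$, let $\mathcal G_d(t)$ be the graph on $[d]$ formed by the
edges with $dQ_e<t$, and let $\kappa_d(t)$ count its components.
Thus $\{i,j\}$ is an edge when $|H_{ij}|>\sigma r$, where
\[
 p=t/d,\qquad r=\sqrt{\log(1/p)}.
\]
In the iid model this graph is the Erd\H{o}s--R\'enyi graph $G(d,p)$.
Call a real function of a $0$--$1$ vector \emph{$1$-Lipschitz} if
flipping one coordinate changes it by at most one. We identify a graph
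with its vector of edge indicators, so the number of components is
$1$-Lipschitz.

\begin{theorem}[Comparison of graph statistics]\label{thm:comparison}
Assume \eqref{eq:bounded}, and let $d$ be large in terms of $K$.
For $0<t\le L^2$ and every $1$-Lipschitz function $\varphi$ of graphs
on $[d]$,
\[
 |\E\varphi(\mathcal G_d(t))-\E\varphi(G(d,p))|\le C\sqrt d\,L^8.
\]
\end{theorem}

\paragraph*{Proof outline}
Given the earlier columns, the edges from $j$ to $[j-1]$ are decided by
the inner products of a uniform unit vector with fixed vectors.
By Lemma~\ref{lem:gram} these vectors have nearly unit length and are
pairwise nearly orthogonal. Lemma~\ref{lem:replace} then bounds the cost
of making the edges independent, and Section~\ref{sec:graph} sums this
cost over $j$.

\subsection{Laws of large numbers and connectivity}
The two corollaries below play no part in the proof of
Theorem~\ref{thm:power}. Let $M_d$ be the MST weight for the edge
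weights $|H_{ij}|^{-1}$. The profile of \citet{Vecer} for this problem
can be written as
\[
 \Phi(L)=\int_0^{\sqrt d}c(t)\psi_L'(t)\,dt,\qquad
 \psi_L(t)=\Bigl(1-\frac{\log t}{L}\Bigr)^{-1/2}.
\]

\begin{corollary}[Laws of large numbers]\label{cor:lln}
Assume \eqref{eq:bounded}. In both models, for large $d$ and $0<s\le S$,
\begin{align}
 \E\Bigl|d^{s-1}\sum_{e\in\mathcal T_d}Q_e^s-\mathcal C(s)\Bigr|
   &\le C_{K,S}\,d^{-1/2}L^{8+2s},\label{eq:lln-power}\\
 \E\Bigl|\frac{\sigma\sqrt L}{d}M_d-\Phi(L)\Bigr|
   &\le C_K\,d^{-1/2}L^8.\label{eq:lln-reciprocal}
\end{align}
Moreover, $\Phi(L)=1+O(1/L)$.
\end{corollary}

As $\sigma^2\sim v_d/d$, the reciprocal estimate implies Theorems~2
and~4 of \citet{Vecer}.

\begin{corollary}[Connectivity at the independent scale]\label{cor:threshold}
Assume \eqref{eq:bounded}. For each fixed $\varepsilon>0$, the graph
$\mathcal G_d((1+\varepsilon)\log d)$ is connected with probability
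tending to one.
\end{corollary}

\paragraph*{Proof outline}
For the first corollary we apply Theorem~\ref{thm:comparison} to the
absolute deviation of the component count. For the second we change the
parameters in Lemma~\ref{lem:connectivity}. The details are in
Appendix~\ref{app:consequences}.

\subsection{Organization of the proof}
Sections~\ref{sec:column}--\ref{sec:mst} contain the whole proof of
Theorem~\ref{thm:power}. Its only substantial outside input is the
standard concentration inequality \eqref{eq:haar} for the unitary group.

Several ingredients come from earlier work. The component integral is
that of \citet{AvramBertsimas}. We follow \citet{Vecer} in cutting it at
order $L^2$; he also uses \eqref{eq:haar}, for a different function.
Sequential exposure of Haar columns is classical. It is applied to this
model by \citet[Proposition~2]{CM} for boundedly many columns, and by
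\citet[Lemma~11]{Vecer}, with the same Gram matrix as below, for
$d^{1/40}$ columns. Our observation is that \emph{entrywise} control of
that matrix suffices. Such control holds for all but about $\sqrt d$ of
the columns, although the matrix need not be close to the identity in
operator norm.

The replacement scheme is Lindeberg's; see \citet{Chatterjee} for a
version with dependent variables. Near-independence of the exceedances
of weakly correlated Gaussians goes back to \citet{Berman}, and
\citet{HolstJanson} treat it by coupling. Our estimate \eqref{eq:one}
bounds a dependence term of the kind used in the Chen--Stein method by
\citet{AGG}. For random geometric graphs on a high-dimensional sphere,
related couplings with $G(n,p)$ were built by \citet{LMSY} and
\citet{BangachevBresler}. We use no result from the papers in this
paragraph.

\section{The conditional column distribution}\label{sec:column}
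Translating or rescaling the spectrum leaves the $Q_e$ unchanged, so we
assume from now on that
\[
 \tr\Lambda=0,\qquad v_d=1,\qquad \|\Lambda\|_\op\le K,\qquad
 \sigma^2=\frac d{d^2-1}\ge\frac1d.
\]
Then $\E(H^2)_{11}=1$ and $\E H_{11}^2=1/(d+1)$. The law of $H$ is
invariant under permutations of the vertices, and hence
$\E|H_{ij}|^2=\sigma^2$ for $i\ne j$. In this section and the next, $d$
is large in terms of $K$. A quantity is \emph{negligible} if it is
$O_{K,B}(d^{-B})$ for every fixed $B$.

We shall use \citet[Theorem~5.17]{Meckes}: if a real function $F$ on the
unitary group is $\ell$-Lipschitz in the Hilbert--Schmidt metric, then
\begin{equation}\label{eq:haar}
 \Prob(|F(U)-\E F(U)|\ge x)
 \le2\exp\Bigl(-\frac{(d-2)x^2}{24\ell^2}\Bigr),\qquad x>0.
\end{equation}

Fix $2\le j\le d$ and put $m=d-j+1$. Let $\mathcal F_j$ be the
$\sigma$-field generated by $u_1,\ldots,u_{j-1}$, and let $P_j$ project
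onto the orthogonal complement of these vectors. Given $\mathcal F_j$,
the column $u_j$ is uniform on the unit sphere of the range of $P_j$,
which has dimension $m$. For $a<j$,
\begin{equation}\label{eq:column}
 \frac{H_{aj}}\sigma=\sqrt m\,b_a^*u_j,\qquad\text{where}\qquad
 b_a=\frac{P_j\Lambda u_a}{\sigma\sqrt m}
\end{equation}
is $\mathcal F_j$-measurable. Set
\[
 \delta_j=\frac{L\sqrt d}{m},\qquad \epsilon_j=L^4\delta_j,\qquad
 \mathcal A_j=\Bigl\{\max_{a,a'<j}
   \bigl|b_a^*b_{a'}-\ind_{\{a=a'\}}\bigr|\le\delta_j\Bigr\}
   \in\mathcal F_j.
\]

\begin{lemma}[Pairwise near-orthogonality]\label{lem:gram}
With negligible probability, some $\mathcal A_j$ fails.
\end{lemma}
\begin{proof}
Let $\Pi$ be the coordinate projection onto the last $m$ coordinates.
Since $P_j=U\Pi U^*$,
\[
 m\sigma^2\,b_a^*b_{a'}=(U^*\Lambda U\,\Pi\,U^*\Lambda U)_{aa'}
 =\sum_{l\ge j}H_{al}H_{la'}.
\]
The mean is $m\sigma^2$ if $a=a'$. It is zero otherwise, because
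replacing $u_a$ by $-u_a$ changes the sign. Changing the four unitary
factors one at a time shows that this function of $U$ is
$4K^2$-Lipschitz. Apply \eqref{eq:haar} to its real and imaginary parts.
A deviation of $m\sigma^2\delta_j\ge L/\sqrt d$ has probability at most
$4e^{-L^2/C_K}$. Now sum over $j,a,a'$.
\end{proof}

Let $\xi=(\xi_a)_{a<j}$ record the edges of $\mathcal G_d(t)$ from $j$
to earlier vertices, so that $\xi_a=\ind_{\{|H_{aj}|>\sigma r\}}$.
For $I\subseteq[j-1]$, form $\xi^I$ by replacing the coordinates in $I$
with Bernoulli$(p)$ variables, independent of one another and of $U$.

\begin{lemma}[Replacement within a column]\label{lem:replace}
Let $1/d\le t\le L^2$ and $\epsilon_j\le1$. On $\mathcal A_j$, for every
$I\subseteq[j-1]$ and every $1$-Lipschitz function $\varphi$,
\[
 \bigl|\E[\varphi(\xi)-\varphi(\xi^I)\mid\mathcal F_j]\bigr|
 \le\epsilon_j\,p\,|I|.
\]
\end{lemma}
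\begin{proof}
Condition on $\mathcal F_j$ throughout, and write $u=u_j$ and
$\delta=\delta_j\le L^{-4}$. Replace the coordinates in $I$ one at a
time. When $\xi_i$ is replaced, freeze the Bernoulli variables already
inserted. The function then has the form $h(\xi)+\xi_ig(\xi)$, where
$h$ and $g$ ignore coordinate $i$ and $|g|\le1$. So it suffices to prove,
for every such $g$, that
\begin{equation}\label{eq:one}
 |\E(\xi_i-p)g(\xi)|\le\epsilon_jp.
\end{equation}

\emph{Making coordinate $i$ independent of the others.}
Put $w_i=b_i/\|b_i\|$. For $a\ne i$, let $w_a$ be the unit vector in the
direction of $b_a-(w_i^*b_a)w_i$. On $\mathcal A_j$ we have
$|\|b_a\|-1|\le\delta$ for all $a$ and $|w_i^*b_a|\le2\delta$ for
$a\ne i$. Hence $\|b_a-w_a\|\le5\delta$ for all $a$.

Write $u=Z/\|Z\|$, with $Z$ a standard complex Gaussian vector in the
range of $P_j$, and set
\[
 W_a=w_a^*Z,\qquad \xi_a'=\ind_{\{|W_a|>r\}}.
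\]
Each $W_a$ is $\CN(0,1)$, so $\E\xi_a'=e^{-r^2}=p$. Since $w_a\perp w_i$
for $a\ne i$, the variable $W_i$ is independent of the family
$(W_a)_{a\ne i}$. Consequently
\begin{equation}\label{eq:zero}
 \E(\xi_i'-p)g(\xi')=0.
\end{equation}

\emph{Comparing $\xi$ with $\xi'$.}
By \eqref{eq:column},
\[
 \frac{H_{aj}}\sigma-W_a
 =\sqrt m\,(b_a-w_a)^*u+(\sqrt m-\|Z\|)\,w_a^*u.
\]
For a fixed unit vector $x$ in the range of $P_j$,
\[
 \Prob(\sqrt m\,|x^*u|>L)=(1-L^2/m)^{m-1}\le e^{-L^2/2}.
\]
Also $\|Z\|^2$ is a sum of $m\ge L^2$ independent mean-one exponentials,
so Chernoff's bound gives
$\Prob(|\|Z\|-\sqrt m|>L)\le2e^{-L^2/C}$.
Thus, outside an event $N$ of negligible probability,
\[
 \max_{a<j}\Bigl|\frac{H_{aj}}\sigma-W_a\Bigr|
 \le5\delta L+\frac{L^2}{\sqrt m}\le6\delta L=:\eta.
\]
Outside $N$, therefore, $\xi_a$ can differ from $\xi_a'$ only on the
event $D_a=\{r-\eta\le|W_a|\le r+\eta\}$. As $1\le r\le\sqrt{2L}$ and
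$\eta\le6L^{-3}$, each $D_a$ has probability
\[
 q=e^{-(r-\eta)^2}-e^{-(r+\eta)^2}\le2p\sinh(2r\eta)\le Cp\delta L^{3/2}.
\]
We have the pointwise bound
\[
 |(\xi_i-p)g(\xi)-(\xi_i'-p)g(\xi')|
 \le\ind_{D_i}+2|\xi_i'-p|\sum_{a\ne i}\ind_{D_a}+3\,\ind_N.
\]
For $a\ne i$, the event $D_a$ is independent of $\xi_i'$, and
$\E|\xi_i'-p|\le2p$. Taking expectations and using \eqref{eq:zero},
\[
 |\E(\xi_i-p)g(\xi)|\le q+4pdq+3\Prob(N)
 \le Cp\delta L^{7/2}+3\Prob(N).
\]
Since $p\delta\ge d^{-3}$, this is at most $p\delta L^4=\epsilon_jp$ for
large $d$, which is \eqref{eq:one}.
\end{proof}

\section{Component counts and connectivity}\label{sec:graph}
\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Suppose first that $t\ge1/d$. Lemmas~\ref{lem:gram}
and~\ref{lem:replace}, with $j=2$ and $\varphi(\xi)=\xi_1$, show that
$\{1,2\}$ is an edge with probability at most $3p$. By symmetry the same
holds for every pair.

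Take a copy of $G(d,p)$ independent of $U$. Let $G_j$ agree with
$\mathcal G_d(t)$ on the pairs inside $[j]$, and with this copy on all
other pairs. Then $G_1=G(d,p)$ and $G_d=\mathcal G_d(t)$, while
$G_{j-1}$ and $G_j$ differ only in the edges from $j$ to $[j-1]$.
Put $\Delta_j=|\E\varphi(G_j)-\E\varphi(G_{j-1})|$.

If $\epsilon_j\le1$, condition on $\mathcal F_j$ and on the independent
edges not contained in $[j]$. Lemma~\ref{lem:replace} with $I=[j-1]$
gives $\Delta_j\le\epsilon_jt+d\,\Prob(\mathcal A_j^c)$.
There are at most $L^5\sqrt d$ other values of $j$. For them, counting
the edges from $j$ to $[j-1]$ in both graphs gives $\Delta_j\le4t$.
Therefore
\[
 \sum_j\Delta_j\le tL^5\sqrt d\,\Bigl(4+\sum_{m=1}^d\frac1m\Bigr)
   +d\sum_j\Prob(\mathcal A_j^c)\le C\sqrt d\,L^8.
\]

If $t<1/d$, monotonicity in $t$ shows that both graphs have at most two
edges in expectation. Both means are then within two of the value of
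$\varphi$ at the empty graph.
\end{proof}

\begin{lemma}[Connectivity]\label{lem:connectivity}
In both models, $\mathcal G_d(L^2)$ is disconnected with negligible
probability.
\end{lemma}
\begin{proof}
Let $I,I'$ be disjoint subsets of $[j-1]$, and put $x=p|I|$ and
$y=p|I'|$. Let $\mathcal B_j\in\mathcal F_{j+1}$ be the event that $j$
has a neighbour in each of them. In the setting of
Lemma~\ref{lem:replace}, replacing the coordinates in $I'$ shows that
$j$ has a neighbour in $I'$ with conditional probability at least
$1-e^{-y}-\epsilon_jy$. Replacing instead the coordinates in $I$ makes
the two requirements independent. Hence, on $\mathcal A_j$,
\begin{equation}\label{eq:bridge}
 \Prob(\mathcal B_j\mid\mathcal F_j)
 \ge(1-e^{-x})(1-e^{-y}-\epsilon_jy)-\epsilon_jx.
\end{equation}

Now take $t=L^2$ and $n=\lfloor1/p\rfloor$. Let $I,I'$ partition $[n]$,
with $1\le k=|I|\le n/2$, so that $x\le1/2$ and $2/5\le y\le1$.
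There are at least $d/3$ indices with $n<j\le d/2$. For these,
$\epsilon_j\le2L^5/\sqrt d$, and the right side of \eqref{eq:bridge} is
at least $x/10=pk/10$. By successive conditioning,
\[
 \Prob\Bigl(\bigcap_{n<j\le d/2}(\mathcal A_j\cap\mathcal B_j^c)\Bigr)
 \le(1-pk/10)^{d/3}\le e^{-kL^2/30}.
\]
If vertices $1$ and $2$ lie in different components, the component of
$1$ splits $[n]$ into two nonempty parts for which no $\mathcal B_j$
occurs. The events $\mathcal A_j$ do not depend on the partition, so
this has probability at most
\[
 \Prob\Bigl(\bigcup_j\mathcal A_j^c\Bigr)+\sum_{k\ge1}d^ke^{-kL^2/30},
\]
which is negligible. The same bound holds for every pair of vertices by
symmetry, and a union bound finishes the proof. In the iid model the
$\mathcal B_j$ are independent and \eqref{eq:bridge} holds with
$\epsilon_j=0$, so the argument applies there too.
\end{proof}

It remains to count components when the edges are independent. This is
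the classical comparison with a branching process.

\begin{lemma}[Independent edges]\label{lem:ER}
Let $\kappa$ be the number of components of $G(d,t/d)$, where $0<t<d$.
Then
\[
 \Bigl|\frac{\E\kappa}d-c(t)\Bigr|\le\frac{2(1+t)^2}{\sqrt d}.
\]
Moreover, $e^{-t}\le c(t)\le\min(1,e^{1-t})$ for all $t>0$.
\end{lemma}
\begin{proof}
We have $\E\kappa/d=\E(1/X)$, where $X$ is the size of the component of
vertex $1$. The total size $Y$ of a Galton--Watson tree with
Poisson$(t)$ offspring satisfies $\Prob(Y=k)=e^{-kt}(kt)^{k-1}/k!$ for
$k\ge1$; see \citet{Dwass}. Thus $c(t)=\E(1/Y)\le1$, with $1/\infty=0$.

Explore the component and the tree one vertex at a time. When $n$
vertices have been found, the next step finds Bin$(d-n,p)$ new ones in
the graph and Poisson$(t)$ new ones in the tree. The total variation
distance from Bin$(d,p)$ is at most $np$ for the first law, and at most
$dp^2$ for the second by the inequality of \citet{LeCam}. We can
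therefore couple the explorations so that, if they have agreed so far,
this step disagrees with probability at most $(n+t)p$. In that case
$X,Y\ge n$, so $|1/X-1/Y|\le1/n$. Each step thus contributes at most
$(1+t)p$ to $\E|1/X-1/Y|$. If there is no disagreement in the first $J$
steps, then either $X=Y$ or both exceed $J$. Hence
\[
 \E|1/X-1/Y|\le J(1+t)p+1/J,
\]
and $J=\lceil\sqrt d\rceil$ gives the first claim.

The first term of the series for $c(t)$ is $e^{-t}$. The $k$th term,
divided by its value at $t=1$, is $(te^{1-t})^{k-1}e^{1-t}\le e^{1-t}$.
So $c(t)\le c(1)e^{1-t}\le e^{1-t}$.
\end{proof}

\section{Expected MST weights}\label{sec:mst}
The edges of $\mathcal T_d$ with $dQ_e<t$ form a spanning tree of each
component of $\mathcal G_d(t)$. Exactly $\kappa_d(t)-1$ edges of
$\mathcal T_d$ therefore have $dQ_e\ge t$. For an increasing $C^1$
function $\psi$ on $(0,d)$ with $\psi(0+)=0$, it follows that
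\begin{equation}\label{eq:kruskal}
 \frac1d\sum_{e\in\mathcal T_d}\psi(dQ_e)
 =\int_0^d\frac{\kappa_d(t)-1}d\,\psi'(t)\,dt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For $0<s\le S$ we have $\mathcal C_d(s)\le d^S$ and
$\mathcal C(s)\le e\,\Gamma(s+1)\le C_S$. Bounded values of $d$ are thus
absorbed in the constant, and we may take $d$ large.
Put $f_d(t)=(\E\kappa_d(t)-1)/d$. Theorem~\ref{thm:comparison} and
Lemma~\ref{lem:ER} give
\[
 |f_d(t)-c(t)|\le Cd^{-1/2}L^8,\qquad 0<t\le L^2.
\]
In the iid model this follows from Lemma~\ref{lem:ER} alone.
For $t\ge L^2$, monotonicity gives $f_d(t)\le\rho_d$, where $\rho_d$ is
the probability that $\mathcal G_d(L^2)$ is disconnected. Take
$\psi(t)=t^s$ in \eqref{eq:kruskal} and compare with \eqref{eq:AB}:
\[
 |\mathcal C_d(s)-\mathcal C(s)|
 \le Cd^{-1/2}L^8\int_0^{L^2}st^{s-1}\,dt
   +d^S\rho_d+S\int_{L^2}^\infty e^{1-t}t^S\,dt.
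\]
The first integral equals $L^{2s}$. The second term is
$O_{K,S}(1/d)$ by Lemma~\ref{lem:connectivity}, and the third is
$O_S(1/d)$. This proves \eqref{eq:main}.
\end{proof}

\section{Further questions}
We have not optimized the power of the logarithm, and we do not know
the true order of the error in \eqref{eq:main}. For independent weights
and $s=1$ it is $1/d$, by \citet{CooperEtAl}. Theorem~\ref{thm:comparison}
loses slightly more than $\sqrt d$ in the component count, so it falls
short of transferring a central limit theorem to the Haar model.
That problem, raised by \citet[Section~9]{Vecer}, is not settled here.

\appendix
\section{Proofs of the two corollaries}\label{app:consequences}

\subsection{Laws of large numbers}
\begin{proof}[Proof of Corollary~\ref{cor:lln}]
For $G(d,t/d)$, the Efron--Stein inequality
\citep[Theorem~3.1]{BLM} gives
$\operatorname{Var}\kappa\le\binom d2p\le dt$.
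Combine this with Lemma~\ref{lem:ER}, and apply
Theorem~\ref{thm:comparison} to the $1$-Lipschitz function
$|\kappa-1-dc(t)|$. In both models we obtain
\begin{equation}\label{eq:L1}
 \E\Bigl|\frac{\kappa_d(t)-1}d-c(t)\Bigr|\le Cd^{-1/2}L^8,
 \qquad 0<t\le L^2.
\end{equation}
The proof of Theorem~\ref{thm:power}, with the absolute value inside the
expectation, now gives \eqref{eq:lln-power}.

For $\psi=\psi_L$, the left side of \eqref{eq:kruskal} is
$\sigma\sqrt L\,M_d/d$. Since $\psi_L(L^2)\le\psi_L(\sqrt d)=\sqrt2$,
the range $t\le L^2$ contributes at most $Cd^{-1/2}L^8$ to
\eqref{eq:lln-reciprocal}, and the part of $\Phi(L)$ above $L^2$ is
negligible. The part of \eqref{eq:kruskal} above $L^2$ vanishes when
$\mathcal G_d(L^2)$ is connected, and never exceeds
$\sigma\sqrt L\,M_d/d$. As in \citet[Proposition~15]{Vecer}, we control
it by H\"older's inequality and comparison with a star. By
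Lemma~\ref{lem:connectivity}, and because
$M_d\le\sum_{j\ge2}|H_{1j}|^{-1}$, it is enough to bound
$\E|H_{12}|^{-3/2}$ by a power of $d$.

In the iid model this moment is $\Gamma(1/4)\sigma^{-3/2}$.
In the Haar model, let $\pi_k$ be the squared modulus of the $k$th
coordinate of $u_1$. By \eqref{eq:column},
\[
 |H_{12}|^2=\beta\,\|P_2\Lambda u_1\|^2
 =\beta\sum_{k<l}(\lambda_k-\lambda_l)^2\pi_k\pi_l,
\]
where $\beta$ is Beta$(1,d-2)$ and independent of $u_1$.
Since $v_d=1$, some pair has $|\lambda_k-\lambda_l|\ge1$, and then
$|H_{12}|^2\ge\beta\pi_k\pi_l$. The triple $(\beta,\pi_k,\pi_l)$ has
density at most $d^3$ on $[0,1]^3$. Hence
$\E|H_{12}|^{-3/2}\le64d^3$, which proves \eqref{eq:lln-reciprocal}.

Finally, $\psi_L(1)=1$ and $\psi_L'(t)\le\sqrt2/(Lt)$ on $(0,\sqrt d]$.
The bounds on $c$ in Lemma~\ref{lem:ER} give $\Phi(L)=1+O(1/L)$.
\end{proof}

\subsection{Connectivity at the independent scale}
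\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $t=(1+\varepsilon)L$, and choose $0<\theta<1/2$ with
$(1-\theta)^2(1+\varepsilon)>1$. Repeat the proof of
Lemma~\ref{lem:connectivity} with $n=\lfloor\theta d/10\rfloor$ and the
indices $n<j\le d-n$. Uniformly in these indices and in the partition,
$y\to\infty$ and $\epsilon_j(1+t)\to0$. Also $y\le t$ and
$x\le(1+t)(1-e^{-x})$. The right side of \eqref{eq:bridge} is therefore
at least $(1-o(1))(1-e^{-pk})$. For a given partition, the probability
that every $\mathcal A_j$ holds and no $\mathcal B_j$ occurs is at most
\[
 \exp\bigl(-(1-\theta)d(1-e^{-pk})\bigr).
\]
If $pk\le\theta$, this is at most $d^{-(1-\theta)^2(1+\varepsilon)k}$,
and there are at most $d^k$ partitions with $|I|=k$.
If $pk>\theta$, it is at most $e^{-\theta d/4}$, and there are at most
$2^n\le e^{\theta d/10}$ partitions in all. Both sums tend to zero.
So $[n]$ lies in a single component with probability $1-o(1)$, and by
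symmetry so does any fixed set of $n$ vertices. Cover $[d]$ by boundedly
many such sets, each containing vertex $1$.
\end{proof}

\section*{Statement on AI use}
This note, including its proofs, was written by Claude, an AI system
made by Anthropic. No step relies on machine computation.

\end{document}
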